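\documentclass{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rational Knots, $q$-Pascal Matrices, and a Short Proof of the HOMFLY-PT Tail Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry, Guo, Higgins, Perez, and Zaslow showed that the colored HOMFLY-PT polynomials of a rational knot have a tail, given by a sum over a subquiver. We reprove this by writing each polynomial as one entry of a product of $q$-Pascal matrices. A quiver can be read off from the product, and the required inequalities are checked on at most three crossings at a time.
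\end{abstract}

\maketitle

\section{Introduction}

The extreme coefficients of the colored Jones polynomials of an alternating knot settle down as the color grows. Dasbach and Lin \cite{DL} conjectured this, and Armond \cite{Ar} and Garoufalidis and L\^e \cite{GL} proved it. The limiting series is called the tail. For the colored HOMFLY-PT polynomials, van der Veen \cite{vdV} found stable leading coefficients for closures of positive braids. Recently Berry, Guo, Higgins, Perez, and Zaslow \cite{BGHPZ} proved that every rational knot has a HOMFLY-PT tail, and they expressed it in terms of a quiver.

This paper gives a shorter proof of their theorem. The only input from quantum topology is the effect of one twist, or of the closure, on a basis web.

\subsection{Tails}

Let $P_K^j(a,q)\in\Z[a^{\pm1},q^{\pm1}]$ be the reduced HOMFLY-PT polynomial of a knot $K$ colored by a column of $j$ boxes, in the conventions of \cite{BGHPZ,SW}. Given a nonzero element of $\Z[a^{\pm1}]((q))$, take its terms of lowest $q$-degree and select the one of highest $a$-degree. We \emph{normalize} the element by dividing it by the monomial $\pm a^rq^s$ that turns this term into a positive constant. We say that $K$ \emph{has a tail} if, for each $i$, the coefficient of $q^i$ in the normalized $P_K^j$ is independent of $j$ for large $j$. The tail is the limiting series.

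A \emph{shift} is a factor $\big((-1)^ea^rq^s\big)^jq^{fj^2}$, where the integers $e,r,s,f$ do not depend on $j$. For scalars, vectors, or matrices depending on $j$, we write $X\doteq Y$ if $X$ is a shift times $Y$. Changing the framing multiplies $P_K^j$ by a shift, and shifts do not affect the tail.

\subsection{Quiver Data}

Following Kucharski, Reineke, Sto\v si\'c, and Su\l kowski \cite{KRSS}, \emph{quiver data} for $K$ consist of a finite vertex set $V$, vectors $E,S,A\in\Z^V$, and a symmetric integer matrix $Q$ indexed by $V$, such that for all $j$
\begin{equation}\label{eq:quiver}
P_K^j\doteq\sum_{d\in\N^V,\ |d|=j}(-1)^{E\cdot d}a^{A\cdot d}q^{d^TQd+S\cdot d}\qb{j}{d},
\qquad \qb{j}{d}=\frac{(q^2;q^2)_j}{\prod_\alpha(q^2;q^2)_{d_\alpha}}.
\end{equation}
(The sign vector $E$ is called $R$ in \cite{BGHPZ}.) Adding a constant to all entries of $E$, $S$, $A$, or $Q$ multiplies the sum by a shift, and every shift arises in this way. So nothing is lost by writing $\doteq$ instead of $=$.

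\subsection{Main Result}

\begin{definition}[\cite{BGHPZ}]\label{def:Q}
A knot is \emph{of class $\mathcal Q$} if it has quiver data such that:
\begin{enumerate}
\item the least diagonal entry of $Q$ occurs at a single vertex $o$;
\item $Q_{\alpha\beta}\ge Q_{oo}$ for all $\alpha,\beta\in V$;
\item $Q_{\alpha\alpha}=S_\alpha-2A_\alpha$ for all $\alpha\in V$, up to an overall constant.
\end{enumerate}
\end{definition}

Given such data, subtract constants so that $E_o=S_o=A_o=Q_{oo}=0$. Let $E^t,S^t,A^t,Q^t$ be the restrictions of the data to $I=\{\alpha\ne o: Q_{o\alpha}=0\}$.

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{BGHPZ}}]\label{thm:main}
\
\begin{enumerate}
\item[(a)] Every knot $K$ of class $\mathcal Q$ has a tail. For any quiver data as in Definition~\ref{def:Q}, the tail is the normalization of the nonzero series
\begin{equation}\label{eq:tail}
\Psi_K(a,q)=\sum_{v\in\N^I}(-1)^{E^t\cdot v}\,\frac{a^{A^t\cdot v}q^{v^TQ^tv+S^t\cdot v}}{\prod_{\alpha\in I}(q^2;q^2)_{v_\alpha}}.
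\end{equation}
\item[(b)] Every rational knot is of class $\mathcal Q$.
\end{enumerate}
\end{theorem}

Part (a) is a termwise limit, and our proof condenses the one in \cite{BGHPZ}. The difficulty lies in part (b). There, \cite{BGHPZ} starts from the quiver construction of Sto\v si\'c and Wedrich \cite{SW}, which passes through four types of tangles by twelve block-matrix operations. Two systems of inequalities are carried through all twelve operations, the second system being needed for mirror images.

We do not use that construction, or even the existence of a quiver. A diagonal change of basis absorbs the denominator in the closure formula and leaves a single matrix entry (Theorem~\ref{thm:entry}). Expanding this entry gives a quiver whose vertices are sequences of zeros and ones. Conditions (1)--(3) then follow from the explicit formula for $Q$, for both chiralities at once.

Several ideas are borrowed. The braid relation for $q$-Pascal matrices behind Lemma~\ref{lem:action} is due to Albeverio and Kosyak \cite{AK}, who extended work of Humphries and Ferrand; we include a short proof. Our weighted matrices are modeled on colored Lawrence representations (see \cite{Ma}), as suggested by Higgins's description of the quiver in the $3$-punctured plane \cite{Hi}. Splitting vertices by the $q$-Vandermonde identity is the method of \cite{KRSS,SW}. For the uncolored polynomials, related sums governed by a continued fraction appear in \cite{LS,Ya}.

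\subsection{Structure of the Paper}

Section~\ref{sec:background} lists the facts that we quote. Section~\ref{sec:tail} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:entry} establishes the matrix formula, and Section~\ref{sec:Q} deduces Theorem~\ref{thm:main}(b) from it. Section~\ref{sec:example} works out the figure-eight knot.

\section{Background}\label{sec:background}

\subsection{Quantum Algebra}

Put $p=q^2$ and $(x)_n=(x;p)_n=\prod_{i=0}^{n-1}(1-xp^i)$. The binomial $\qb nk$ equals $(p)_n/\big((p)_k(p)_{n-k}\big)$ for $0\le k\le n$ and is zero otherwise. We need the $q$-binomial theorem, the reversal formula, and the iterated $q$-Vandermonde identity \cite{GR}:
\begin{align}
(x)_n&=\sum_k(-x)^kp^{\binom k2}\qb nk,\label{eq:binom}\\
(x)_n&=(-x)^np^{\binom n2}(p^{1-n}/x)_n,\label{eq:reverse}\\
\qb{d_1+\dots+d_r}{c}&=\sum_{c_1+\dots+c_r=c}p^{\sum_{i<i'}(d_i-c_i)c_{i'}}\prod_i\qb{d_i}{c_i}.\label{eq:vdm}
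\end{align}

\subsection{Rational Knots}

Let $\tau_0$ be the tangle with two vertical strands. The twists $\sT$ and $\sR$ add a crossing on the top and on the right of a tangle. The same letters denote the elements $\sT(x)=x+1$ and $\sR(x)=x/(x+1)$ of $PSL_2(\Z)$. Words act from right to left.

By Conway's theorem \cite{Co,KL}, the tangle $W\tau_0$ obtained from a word $W$ in $\sT^{\pm1},\sR^{\pm1}$ depends up to isotopy only on the fraction $W(0)=u/v$. Joining its top ends to its bottom ends gives a link $K_{u/v}$, which is a knot when $u$ is odd. These are the rational knots. They are invertible, so we may orient them as we like. A right twist does not change the closure, so $K_{u/v}=K_{u/(v+u)}$. Hence every rational knot, of either chirality, is $K_{u/v}$ for some coprime $u\ge v\ge1$ with $u$ odd.

\subsection{Twist and Closure Rules}

Orient both strands of $\tau_0$ upward. The $j$-colored skein evaluation of a tangle with this boundary orientation is a linear combination of basis webs $UP[j,k]$, $0\le k\le j$, and $\tau_0$ evaluates to $UP[j,0]$. A right twist produces a second boundary orientation, with basis $OP[j,k]$. The twists act linearly by the following rules of Wedrich \cite{We}, as stated in \cite[Section 2.3.2]{SW}:
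\begin{align}
\sT\, UP[j,k]&=\sum_{h}(-q)^{h-j}q^{k^2}\qb hk UP[j,h],\label{eq:TUP}\\
\sR\, UP[j,k]&=\sum_{h}(-q)^{h-j}a^{h-j}q^{-2kh+k^2+j^2}\qb{j-h}{k-h}OP[j,h],\label{eq:RUP}\\
\sR\, OP[j,k]&=\sum_{h}(-q)^{h-j}a^{k-j}q^{2h(j-k)+(k-j)^2}\qb{j-h}{k-h}UP[j,h].\label{eq:ROP}
\end{align}
Here $0\le h\le j$. By the second Reidemeister move, $\sT^{-2}$ and $\sR^{-2}$ act, up to shifts, by the inverses of $\sT^2$ and $\sR^2$. The reduced invariant of the closure is given by a linear functional $\Cl$, and
\begin{equation}\label{eq:closure}
\Cl(\sT\, UP[j,k])\doteq(-q)^kq^{2k^2}\qb jk\frac{(a^2p^{1-j-k})_k}{(p)_k},
\end{equation}
with a shift independent of $k$. This is proved in \cite{SW}; we quote it in the form of \cite[Section 2.4]{Hi}.

\section{The Tail of a Knot of Class \texorpdfstring{$\mathcal Q$}{Q}}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
After subtracting constants, $Q$ has nonnegative entries, $Q_{\alpha\alpha}\ge1$ for $\alpha\ne o$, and $S_\alpha=Q_{\alpha\alpha}+2A_\alpha$. Let $\widetilde P^j$ be the sum in \eqref{eq:quiver}. Write $d=(j-|v|,v)$ with $v\in\N^{V\setminus\{o\}}$. Then
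\[
\widetilde P^j=\sum_{|v|\le j}\psi(v)\,p^{(j-|v|)\sum_\alpha Q_{o\alpha}v_\alpha}\,(p^{j-|v|+1})_{|v|},
\qquad
\psi(v)=(-1)^{E\cdot v}\frac{a^{A\cdot v}q^{v^TQv+S\cdot v}}{\prod_\alpha(p)_{v_\alpha}}.
\]
For every $j$, the summand indexed by $v$ has $q$-order at least $\sum_\alpha(v_\alpha^2+S_\alpha v_\alpha)$. This tends to infinity with $|v|$, so we may take the $q$-adic limit in $\Z[a^{\pm1}]((q))$ term by term. The factor multiplying $\psi(v)$ tends to $1$ if $v$ is supported on $I$, and to $0$ otherwise. Thus $\widetilde P^j\to\Psi_K$.

If $v\ne0$ and $A\cdot v=0$, then $S\cdot v=\sum_\alpha Q_{\alpha\alpha}v_\alpha>0$, so $\psi(v)$ has positive $q$-order. The coefficient of $a^0q^0$ in $\Psi_K$ is therefore $1$, and $\Psi_K\ne0$. It follows that, for large $j$, $\widetilde P^j$ and $\Psi_K$ have the same terms of lowest $q$-degree. They are then normalized by the same monomial, so the normalizations converge as well.
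\end{proof}

\section{The Colored HOMFLY-PT Polynomial as a Matrix Entry}\label{sec:entry}

A \emph{weight} is a monomial $m=a^rp^{s+fj}$ with $r,s,f\in\Z$, so that $m^j$ is a shift. For each weight, define invertible triangular matrices, indexed by $0\le h,k\le j$:
\begin{equation}\label{eq:matrices}
T_m(h,k)=(-m)^kp^{\binom k2}\qb hk,\qquad
R_m(h,k)=(-m)^kp^{\binom k2+h(j-k)}\qb{j-h}{k-h}.
\end{equation}
A \emph{state} is a triple of weights together with a column vector $x\in\Q(a,q)^{j+1}$ for each $j$, taken up to $\doteq$. Let $e_0,\dots,e_j$ be the standard basis. The two letters act bijectively on states by
\[
\sT(m_1,m_2,m_3;x)=(m_1,m_3,m_2;T_{m_2}x),\qquad
\sR(m_1,m_2,m_3;x)=(m_2,m_1,m_3;R_{m_2}x).
\]
Thus each letter applies its matrix with the middle weight, and then exchanges that weight with a neighbor. We will use the triple
\[
\nu=(\nu_1,\nu_2,\nu_3)=(p^{-j},\ a^2p^{2-j},\ a^{-2}p^j).
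\]

Fix coprime $u\ge v\ge1$ with $u$ odd. The subtractive Euclidean algorithm gives a word $X=X_{n-1}\cdots X_1X_0$ in $\sT$ and $\sR$, without inverses, such that $X(0)=u/v$ and $X_0=X_{n-1}=\sT$.

\begin{theorem}\label{thm:entry}
There is a triple $\nu'\in\{(\nu_1,\nu_2,\nu_3),(\nu_2,\nu_1,\nu_3)\}$ such that $P^j_{K_{u/v}}$ is, up to a shift, the last coordinate of $X(\nu';e_0)$. It is the triple for which $\nu_2$ finishes on the right.
\end{theorem}

We first obtain such a formula for words made of full twists, and then use a group action to pass to $X$.

\begin{lemma}\label{lem:even}
Let $W$ be a word in $\sT^{\pm2}$ and $\sR^{\pm2}$, and let $K$ be the closure of $\sT W\tau_0$. Then $P_K^j$ is, up to a shift, the last coordinate of $\sT W(\nu;e_0)$.
\end{lemma}

\begin{lemma}\label{lem:action}
The operations $\sT$ and $\sR$ on states define an action of $PSL_2(\Z)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
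Choose $\epsilon\in\{0,1\}$ so that $v'=v+\epsilon u$ is odd. The fraction $(u-v')/v'$ has even numerator and odd denominator. As long as such a fraction is nonzero, one of $\sT^{\pm2},\sR^{\pm2}$ reduces whichever of the numerator and denominator is larger in absolute value, and it preserves both parities. Hence $(u-v')/v'=W(0)$ for a word $W$ in $\sT^{\pm2},\sR^{\pm2}$, and $K_{u/v}=K_{u/v'}$ is the closure of $\sT W\tau_0$.

Both $\sT W$ and $\sR^\epsilon X$ send $0$ to $u/v'$. The stabilizer of $0$ in $PSL_2(\Z)$ is generated by $\sR$, so $\sT W=\sR^\epsilon X\sR^r$ for some $r\in\Z$. Since $R_me_0=e_0$, Lemma~\ref{lem:action} gives
\[
\sT W(\nu;e_0)=\sR^\epsilon X(\nu';e_0),
\]
where $\nu'$ is $\nu$ with its first two entries exchanged $r$ times. The triple on the left-hand side is $(\nu_1,\nu_3,\nu_2)$. The last row of $R_m$ is $(0,\dots,0,(-m)^jp^{\binom j2})$, so $\sR^\epsilon$ changes neither the rightmost weight nor, up to a shift, the last coordinate. Now apply Lemma~\ref{lem:even}.
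\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:even}]
Let $\mu=(a^2p^{1-2j},p,p)$, and use the rescaled bases $(-q)^kUP[j,k]$ and $(-aq^{1-2j})^kOP[j,k]$. Up to shifts, the maps \eqref{eq:TUP}, \eqref{eq:RUP}, and \eqref{eq:ROP} then have matrices $T_p$, $R_p$, and $R_{\mu_1}$. So $\sT^2$ and $\sR^2$ act on upward tangles by $T_{\mu_3}T_{\mu_2}$ and $R_{\mu_1}R_{\mu_2}$.

Write $m^*=p^{1-j}/m$. For any weights, summing over the intermediate index with \eqref{eq:binom} gives
\begin{align*}
(T_{m_3}T_{m_2})(h,k)&=(m_2m_3)^kp^{2\binom k2}\qb hk(m_3p^k)_{h-k},\\
(R_{m_1}R_{m_2})(h,k)&=(-m_1)^h(-m_2)^kp^{\binom h2+\binom k2+h(2j-h-k)}\qb{j-h}{k-h}(m_1p^{j-k})_{k-h},
\end{align*}
for $h\ge k$ and $h\le k$ respectively. Apply \eqref{eq:reverse} to the last factor of the second line. We obtain
\begin{equation}\label{eq:squares}
(T_{m_3}T_{m_2})(h,k)=b_{hk}\,(m_2m_3)^k\frac{(m_3)_h}{(m_3)_k},\qquad
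(R_{m_1}R_{m_2})(h,k)=c_{hk}\,(m_1m_2)^k\frac{(m_1^*)_k}{(m_1^*)_h},
\end{equation}
where $b_{hk}$ and $c_{hk}$ do not depend on the weights. The triples $\mu$ and $\nu$ satisfy
\[
\mu_1\mu_2=\nu_1\nu_2,\qquad \mu_2\mu_3=\nu_2\nu_3,\qquad \mu_1^*=\nu_3,\qquad \nu_1^*=\mu_3.
\]
Let $D$ be the diagonal matrix with entries $D_k=(\nu_3)_k/(\mu_3)_k=(\mu_1^*)_k/(\nu_1^*)_k$. By \eqref{eq:squares},
\[
D\,T_{\mu_3}T_{\mu_2}\,D^{-1}=T_{\nu_3}T_{\nu_2},\qquad D\,R_{\mu_1}R_{\mu_2}\,D^{-1}=R_{\nu_1}R_{\nu_2}.
\]
Also $De_0=e_0$. So if $x$ is the coordinate vector of $W\tau_0$, then $W(\nu;e_0)=(\nu;Dx)$.

Finally, \eqref{eq:closure} and \eqref{eq:reverse} give
\[
\Cl\big(\sT\,(-q)^kUP[j,k]\big)\doteq(-a^2p^{2-j})^kp^{\binom k2}\qb jk\frac{(a^{-2}p^j)_k}{(p)_k}=T_{\nu_2}(j,k)\,D_k.
\]
Hence $P^j_K$ is the last coordinate of $T_{\nu_2}Dx$, up to a shift.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
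Let $U=T_1$, let $M_m=\diag(m^k)$, and let $F$ be the permutation matrix of $k\mapsto j-k$. Then $T_m=UM_m$, $R_m=R_1M_m$, and $M_mFM_m=m^jF$.

Identify row vectors with polynomials in $y$ of degree at most $j$, and let matrices act on the right. Then $F$ sends $f(y)$ to $y^jf(1/y)$, and $U$ sends $y^h$ to $(y)_h$ by \eqref{eq:binom}. For $h+r\le j$, put $f_{h,r}=y^h\prod_{i=0}^{r-1}(y-p^i)$. Since $f_{h,r+1}=f_{h+1,r}-p^rf_{h,r}$, induction on $r$ gives
\[
f_{h,r}\,U=(-yp^h)^rp^{\binom r2}(y)_h.
\]
With $\kappa_h=(-1)^hp^{\binom h2+h(j-h)}$, we therefore have
\[
y^h\xmapsto{\ U\ }(y)_h\xmapsto{\ F\ }f_{j-h,h}\xmapsto{\ U\ }\kappa_h\,y^h(y)_{j-h}\xmapsto{\ F\ }\kappa_h\,f_{0,j-h}\xmapsto{\ U\ }(-1)^jp^{\binom j2}y^{j-h}.
\]
By \eqref{eq:binom}, $\kappa_hy^h(y)_{j-h}$ is row $h$ of $R_1$. Thus $UFU=R_1$, and $(UF)^3$ is a shift times the identity.

Now define $\sJ(m_1,m_2,m_3;x)=(m_3,m_2,m_1;FM_{m_2}x)$. Then $\sJ^2=1$, and
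\[
\sT\sJ(m_1,m_2,m_3;x)=(m_3,m_1,m_2;UFx).
\]
It follows that $(\sT\sJ)^3=1$ and $\sT\sJ\sT=\sR$. The group $PSL_2(\Z)$ has the presentation $\langle\sJ,\sT\mid\sJ^2,(\sT\sJ)^3\rangle$ with $\sJ(x)=-1/x$, and $\sT\sJ\sT=\sR$ holds there too.
\end{proof}

\section{Quivers of Class \texorpdfstring{$\mathcal Q$}{Q} for Rational Knots}\label{sec:Q}

Keep $K=K_{u/v}$, $X$, and $\nu'$ as in Theorem~\ref{thm:entry}. \emph{Time} $t$ is the moment just before $X_t$ is applied. For $0\le t\le n-1$, let $w_t$ be the middle weight at time $t$. Let $r_t$, $\eta_t$, and $\sigma_t$ be the indicators of the conditions $X_t=\sR$, $w_t=\nu_2$, and $w_t=\nu_3$, respectively.

\subsection{The Quiver}

Expand the matrix product in Theorem~\ref{thm:entry}, writing the index at time $t$ as $j-l_t$. Thus $l_0=j$ and $l_n=0$. We have
\[
(-w_t)^{j-l}p^{\binom{j-l}2}\doteq(-p^{-j}/w_t)^lq^{l^2+l},\qquad p^{-j}/w_t=(a^2q^{-4j})^{\sigma_t}(a^{-2}q^{-4})^{\eta_t}.
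\]
Therefore \eqref{eq:matrices} gives
\begin{equation}\label{eq:statesum}
P^j_K\doteq\sum_{l_1,\dots,l_{n-1}}\ \prod_{t=0}^{n-1}(-1)^{l_t}\,a^{2(\sigma_t-\eta_t)l_t}\,q^{\,l_t^2+2r_tl_t(j-l_{t+1})-4\sigma_tjl_t+(1-4\eta_t)l_t}\,G_t,
\end{equation}
where $0\le l_t\le j$ and
\[
G_t=\qb{j-l_{t+1}}{j-l_t}\ \text{ if }X_t=\sT,\qquad G_t=\qb{l_{t+1}}{l_t}\ \text{ if }X_t=\sR.
\]

The vertices of the quiver are the terms of this sum for $j=1$. That is, $V$ is the set of sequences $\alpha\in\{0,1\}^{\{0,\dots,n\}}$ with $\alpha_0=1$, $\alpha_n=0$, and
\begin{equation}\label{eq:monotone}
\alpha_t\ge\alpha_{t+1}\ \text{ if }X_t=\sT,\qquad \alpha_t\le\alpha_{t+1}\ \text{ if }X_t=\sR.
\end{equation}
For $d\in\N^V$, put $l_t(d)=\sum_\alpha\alpha_td_\alpha$.

\begin{lemma}\label{lem:split}
There is a symmetric matrix $\Theta$ indexed by $V$, with nonnegative integer entries and zero diagonal, such that for all $j$ and all $l$ as above,
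\[
\prod_{t=0}^{n-1}G_t=\sum_{\substack{d\in\N^V,\ |d|=j\\ l_t(d)=l_t\text{ for all }t}}q^{d^T\Theta d}\qb jd.
\]
\end{lemma}

\begin{proof}
Let $V_t$ be the set of sequences $(\alpha_t,\dots,\alpha_n)$ of zeros and ones that end in $0$ and satisfy \eqref{eq:monotone}. We prove the analogous formula for $G_t\cdots G_{n-1}$, with $V_t$ in place of $V$, by descending induction on $t$. It is trivial for $t=n$.

Suppose $X_t=\sT$. Every sequence in $V_{t+1}$ extends to $V_t$ by $\alpha_t=1$, and those with $\alpha_{t+1}=0$ also extend by $\alpha_t=0$. List the latter in a fixed order. In a term of the formula for $t+1$, their multiplicities $d_1,\dots,d_r$ add up to $j-l_{t+1}$, so we may expand $G_t$ by \eqref{eq:vdm}. Give multiplicity $c_i$ to the extension by $0$ and $d_i-c_i$ to the extension by $1$. The other sequences keep their multiplicities.

This defines a vector $d'\in\N^{V_t}$. The condition $\sum c_i=j-l_t$ says that $l_t(d')=l_t$, and $\qb jd\prod_i\qb{d_i}{c_i}=\qb j{d'}$. Both the inherited exponent of $p$ and the new one are sums of products of two distinct coordinates of $d'$. This proves the formula for $t$. If $X_t=\sR$, the argument is the same with $0$ and $1$ interchanged.

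Finally, the condition $l_0=j$ forces $d$ to be supported on $V\subset V_0$.
\end{proof}

Substitute Lemma~\ref{lem:split} into \eqref{eq:statesum}, with $l_t=l_t(d)$ and $j=|d|$. The result is \eqref{eq:quiver} with
\begin{equation}\label{eq:data}
E_\alpha=S_\alpha=\sum_t(1-4\eta_t)\alpha_t,\qquad A_\alpha=2\sum_t(\sigma_t-\eta_t)\alpha_t,\qquad Q_{\alpha\beta}=\Theta_{\alpha\beta}+\sum_tC_t,
\end{equation}
where the sums run over $0\le t\le n-1$ and
\begin{equation}\label{eq:C}
C_t=\alpha_t\beta_t+r_t\big(\alpha_t(1-\beta_{t+1})+\beta_t(1-\alpha_{t+1})\big)-2\sigma_t(\alpha_t+\beta_t).
\end{equation}

\subsection{The Minimum of the Quiver}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We show that the data \eqref{eq:data} satisfy Definition~\ref{def:Q}. If $n=1$, there is only one vertex, so assume $n\ge2$. By \eqref{eq:monotone}, the middle term of \eqref{eq:C} vanishes when $\alpha=\beta$. Hence
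\begin{equation}\label{eq:diag}
Q_{\alpha\alpha}=\sum_t(1-4\sigma_t)\alpha_t=S_\alpha-2A_\alpha,
\end{equation}
which is condition (3).

Call a time $s\le n-1$ \emph{marked} if $\sigma_s=1$. The weight $\nu_3$ starts on the right and $X_0=\sT$, so time $0$ is unmarked and time $1$ is marked. For each marked $s$, let the \emph{block} $B_s$ consist of $s$, together with $s-1$ if $X_{s-1}=\sT$, and $s+1$ if $X_s=\sR$. At these three possible times, $\nu_3$ is in the middle, on the right, and on the left, respectively. So the blocks are disjoint, and each contains just one marked time. They lie in $\{0,\dots,n-1\}$ because $X_{n-1}=\sT$. By \eqref{eq:monotone}, every $\alpha\in V$ satisfies
\begin{equation}\label{eq:forced}
\alpha_s=1\quad\Longrightarrow\quad\alpha_t=1\ \text{ for all }t\in B_s.
\end{equation}

Let $o$ be the indicator sequence of the union of the blocks. We claim that $o\in V$. We have $o_0=1$ since $0\in B_1$, and $o_n=0$. Suppose $X_t=\sT$ and $o_{t+1}=1$. Then either $t+1$ is marked, and $t\in B_{t+1}$, or $\nu_3$ is on the right at time $t+1$, and $t$ is marked. Suppose $X_t=\sR$ and $o_t=1$, so that $t\le n-2$. Then either $t$ is marked, and $t+1\in B_t$, or $\nu_3$ is on the left at time $t$, and $t+1$ is marked. Thus $o$ satisfies \eqref{eq:monotone}.

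In \eqref{eq:diag}, a block $B_s$ contributes $|B_s|-4<0$ if $\alpha_s=1$, by \eqref{eq:forced}. It contributes at least $0$ if $\alpha_s=0$. A time $t$ outside the blocks contributes $\alpha_t$. So the least diagonal entry is $\sum_s(|B_s|-4)$, and it occurs only at $o$. This is condition (1).

For condition (2), recall that $\Theta\ge0$, and note that $C_t\ge\alpha_t\beta_t\ge0$ at unmarked times. It is therefore enough to show that, for all $\alpha,\beta\in V$ and every marked $s$,
\[
\sum_{t\in B_s}C_t\ge|B_s|-4.
\]
If $\alpha_s=\beta_s=1$, this follows from \eqref{eq:forced}. If $\alpha_s=\beta_s=0$, the sum is nonnegative. By symmetry, the remaining case is $\alpha_s=1$, $\beta_s=0$. The sum is then at least $-2$, which suffices unless $|B_s|=3$. If $|B_s|=3$, then $X_s=\sR$ and $\alpha_{s+1}=1$, so
\[
C_s+C_{s+1}\ge\big((1-\beta_{s+1})-2\big)+\beta_{s+1}=-1.
\]
This proves condition (2), so $K$ is of class $\mathcal Q$.
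\end{proof}

\begin{remark}
The numbers of initial segments $(\alpha_0,\dots,\alpha_t)$ satisfying $\alpha_0=1$ and \eqref{eq:monotone} and ending in $0$ and in $1$ change under $\sT$ and $\sR$ exactly as the numerator and denominator do. Hence $|V|=u$, and we have also recovered the theorem of \cite{SW} that $K_{u/v}$ has a quiver with $u$ vertices. Quivers are not unique, and we do not claim that ours always equals the one in \cite{SW} or \cite{Hi}.
\end{remark}

\section{An Example}\label{sec:example}

\begin{example}
The figure-eight knot is $K_{5/3}$, with $X=\sT\sR\sT\sT$. Here $\nu'=(\nu_2,\nu_1,\nu_3)$ and $(w_0,w_1,w_2,w_3)=(\nu_1,\nu_3,\nu_1,\nu_2)$. The only block is $B_1=\{0,1\}$. Recording $\alpha_1\alpha_2\alpha_3$, the vertices are
\[
o=100,\quad 101,\quad 111,\quad 000,\quad 001.
\]
For a suitable order in Lemma~\ref{lem:split}, the only nonzero entries of $\Theta$ are a symmetric pair of ones joining $100$ and $001$. After subtracting constants, \eqref{eq:data} gives
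\[
E=S=\begin{pmatrix}0\\-3\\-2\\-1\\-4\end{pmatrix},\qquad
A=\begin{pmatrix}0\\-2\\-2\\-2\\-4\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&1&1&2\\0&1&1&1&2\\1&1&2&2&2\\1&1&2&3&3\\2&2&2&3&4\end{pmatrix}.
\]
Up to reordering the vertices, these are the data of \cite[Example 3.4]{BGHPZ}. We have $I=\{101\}$, so \eqref{eq:tail} and Euler's identity give
\[
\Psi_{K_{5/3}}(a,q)=\sum_{k\ge0}\frac{(-1)^ka^{-2k}q^{k^2-3k}}{(q^2;q^2)_k}=(a^{-2}q^{-2};q^2)_\infty.
\]
\end{example}

\end{document}
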